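# A short proof of instability of standing waves for the double-power nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, unified proof of the two instability theorems of Fukaya and Hayashi for $i\partial_tu+\Delta u-|u|^{p-1}u+|u|^{q-1}u=0$. One tangent-line inequality gives both blow-up for $q\ge 1+4/N$ and orbital instability for $q<1+4/N$. The zero-frequency limit in the original proof is replaced by the bound $\omega\|\phi\|_2^2\le\omega^{1/q}\|\phi\|_{q+1}^{q+1}$, obtained by integrating the stationary equation. The proof needs no uniqueness theorem and gives an explicit interval of unstable frequencies.

## 1. Introduction

Let $N\ge1$, $1<p<q$ and $(N-2)q<N+2$. We consider

$$i\partial_tu+\Delta u-|u|^{p-1}u+|u|^{q-1}u=0\quad\text{on }\mathbb R\times\mathbb R^N\tag{1}$$

and its standing waves $e^{i\omega t}\phi$, where $\omega\ge0$ and

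$$-\Delta\phi+\omega\phi+|\phi|^{p-1}\phi-|\phi|^{q-1}\phi=0.\tag{2}$$

Put $X_\omega=H^1$ for $\omega>0$. Put $X_0=\{v\in L^{p+1}:\nabla v\in L^2\}$, with norm $\|\nabla v\|_2+\|v\|_{p+1}$. For $v\in X_\omega$ write

$$A=\|\nabla v\|_2^2,\qquad W=\omega\|v\|_2^2,\qquad B=\|v\|_{p+1}^{p+1},\qquad C=\|v\|_{q+1}^{q+1},$$

with $W=0$ if $\omega=0$. The weak solutions of (2) in $X_\omega$ are the critical points of the action

$$S=\frac{A+W}2+\frac B{p+1}-\frac C{q+1}.$$

A *ground state* is a nonzero solution of least action. We call it a *radial ground state* if it is nonnegative, radial and nonincreasing.

For $\phi\in H^1$, the wave $e^{i\omega t}\phi$ is *stable* if the following holds for each $\varepsilon>0$: every solution starting sufficiently close to $\phi$ in $H^1$ is global and stays within $H^1$-distance $\varepsilon$ of the orbit $\{e^{i\theta}\phi(\cdot-y)\}$. Otherwise it is *unstable*.

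Set

$$\alpha=\frac{N(p-1)}2,\qquad \beta=\frac{N(q-1)}2,\qquad \kappa=\frac2N-\frac{(2-\alpha)(2-\beta)}{\alpha\beta},$$

$$\gamma_N(p)=\frac{16+N^2+6N-pN(N+2)}{N\,(N+2-(N-2)p)}.$$

Expanding gives $4\alpha\beta\kappa=N(N+2-(N-2)p)\,(q-\gamma_N(p))$. Hence $\kappa>0$ if and only if $q>\gamma_N(p)$.

Square integrability at $\omega=0$ is governed by the condition

$$p<1+4/N,\quad\text{or}\quad (N,p)=(4,2),\quad\text{or}\quad N\ge5.\tag{3}$$

**Theorem A.** *Let $\omega\ge0$ and let $\phi$ be a radial ground state. Put $Y=H^1$ if $\omega>0$ or (3) holds, and $Y=X_0$ otherwise. Then $\phi\in Y$, and the following hold.*

*(i) If $q\ge1+4/N$, there are initial data in $H^1$, arbitrarily close to $\phi$ in $Y$, whose solutions blow up in finite time.*

*(ii) If $\gamma_N(p)<q<1+4/N$, then $e^{i\omega t}\phi$ is unstable whenever*

$$0\le\omega\le\omega_0:=\left(\frac{N(q-p)\,\kappa}{(p+1)(q+1)}\right)^{q}.$$

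### Previous results

With an unspecified $\omega_0>0$, Theorem A is the main result of Fukaya and Hayashi [4, Theorems 1.8 and 1.12]. It followed the pure-power result of Berestycki and Cazenave [1] and Ohta's one-dimensional work [12].

Larger ranges of exponents are now known in (ii).

- For $N=1$, the threshold for small $\omega>0$ is the line $2p+q=7$ (Hayashi [8]; Kfoury, Le Coz and Tsai [9]). The wave with $\omega=0$ is unstable when $2p+q>7$ [5].
- For $N\ge2$ and $\omega=0$, Fukaya and Hayashi [6] prove instability of $\phi\in H^1$ under a slope condition. It covers $q\ge\gamma_N(p)$ and all cases with $|x|\phi\notin L^2$.

These improvements rest on quadrature formulas or on a detailed analysis of the linearized equation, and we do not reprove them. As far as we know, the proof in [4] has remained the simplest one covering all dimensions.

### What is new

1. **No limit $\omega\downarrow0$ is taken.** In [4], the instability condition is checked at $\omega=0$ and transferred to small $\omega$ by proving strong convergence of the ground states. That step uses radial compactness, the Brezis–Lieb lemma and the uniqueness theorems [16, 17]. We replace it by one test function and Hölder's inequality (Lemma 4). This also makes $\omega_0$ explicit.

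2. **One inequality proves both parts.** In [4], part (i) has its own chain of lemmas, with separate cases for $q=1+4/N$ and $q>1+4/N$. Part (ii) has a second chain, local near the orbit, using the implicit function theorem and exit times. Lemma 2 and Proposition 3 replace both chains.

The convergence of ground states [4, Theorem 1.6] is thus unnecessary for Theorem A. We nevertheless reprove it in Section 4, where a comparison of actions replaces the uniform decay estimates of [4].

The framework is classical. The invariant set is that of Payne and Sattinger [15], and combining a variational bound with the virial identity goes back to [1]. Rescaling a function onto the Nehari manifold appears in [10, 14, 7, 4]. The condition $D(\phi)<0$ below is Ohta's criterion [13]. Lemma 1 is standard (compare [2, 4]), and we prove it so that no result of [4] is assumed.

### Standard facts

The proof of Theorem A uses only elementary functional analysis and the following textbook facts.

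**(F1)** The Gagliardo–Nirenberg inequality gives continuous embeddings $H^1\subset X_0\subset L^{q+1}$. On a ball, the embedding $H^1\subset L^{q+1}$ is compact (Rellich). Replacing $v$ by the symmetric decreasing rearrangement of $|v|$ preserves $W,B,C$ and does not increase $A$ [11, Theorem 6.17 and Lemma 7.17].

**(F2)** For $u_0\in H^1$, equation (1) has a unique maximal solution $u\in C([0,T),H^1)$. It conserves $\|u\|_2$ and $S(u)$. If $T<\infty$, then $\|\nabla u(t)\|_2\to\infty$ as $t\uparrow T$. If also $|x|u_0\in L^2$, then $t\mapsto\|xu(t)\|_2^2$ is $C^2$ and

$$\frac{d^2}{dt^2}\|xu(t)\|_2^2=8P(u(t)),\qquad P:=A+aB-bC,\tag{4}$$

where $a=\alpha/(p+1)$ and $b=\beta/(q+1)$. See [3, Chapter 4 and Section 6.5].

Our assumptions on $p,q$ give

$$0<a<b<1,\qquad b-a=\frac{N(q-p)}{(p+1)(q+1)}.\tag{5}$$

## 2. Proof of Theorem A

Define

$$K=A+W+B-C,\qquad D=(2-\beta)A-a(\beta-\alpha)B.$$

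The scaling $v^\lambda(x)=\lambda^{N/2}v(\lambda x)$ multiplies $A,W,B,C$ by $\lambda^2,1,\lambda^\alpha,\lambda^\beta$ respectively. We have

$$\mu\,\partial_\mu S(\mu v)=K(\mu v),\qquad \partial_\lambda S(v^\lambda)\big|_{\lambda=1}=P(v).$$

The assertion $\phi\in Y$ needs proof only when $\omega=0$ and (3) holds. It is checked independently in Section 3.

### 2.1. Ground states

Let

$$J=S-\frac K{q+1}=\frac{q-1}{2(q+1)}(A+W)+\frac{q-p}{(p+1)(q+1)}B,$$

$$d=\inf\{J(v):v\in X_\omega\setminus\{0\},\ K(v)\le0\}.\tag{6}$$

The set in (6) is nonempty, since it contains all large multiples of any $v\neq0$. By definition,

$$v\ne0\ \text{ and }\ K(v)=0\quad\Longrightarrow\quad S(v)\ge d.\tag{7}$$

**Lemma 1.** *Radial ground states exist, and the ground states are exactly the minimizers of (6). They satisfy $S=d$ and $K=P=0$.*

*Proof.* By rearrangement, take a minimizing sequence $v_n$ of nonnegative radial nonincreasing functions. It is bounded in $X_\omega$, so a subsequence converges weakly to some $w$. Monotonicity gives $v_n(x)\le c|x|^{-N/(p+1)}$, and therefore

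$$\int_{|x|>R}v_n^{q+1}\le c'R^{-N(q-p)/(p+1)}.$$

Together with Rellich's theorem, this shows that $v_n\to w$ in $L^{q+1}$.

Along the sequence $A,B\le C$, so (F1) gives $C^{1/(q+1)}\le c\,(C^{1/2}+C^{1/(p+1)})$. Hence $C(v_n)$ is bounded away from $0$, and $w\neq0$. By weak lower semicontinuity, $K(w)\le0$ and $J(w)\le d$. Thus $w$ is a minimizer.

Now let $w$ be any minimizer. Then $K(w)=0$, since otherwise $\mu w$ with $\mu$ slightly less than $1$ would be admissible and have smaller $J$. By (7), $w$ minimizes $S$ among nonzero functions with $K=0$.

Let $w_\tau$ be either $w+\tau\xi$ with $\xi\in X_\omega$, or the rescaling $w^{\lambda}$ with $\lambda=1+\tau$. The functions $S(\mu w_\tau)$ and $K(\mu w_\tau)$ are $C^1$ in $(\mu,\tau)$ near $(1,0)$. At that point,

$$\partial_\mu S=K(w)=0,\qquad \partial_\mu K=-(q-1)(A+W)-(q-p)B<0.$$

So Lagrange's rule applies, the multiplier is zero, and $\partial_\tau S=0$. The first choice of $w_\tau$ shows that $w$ solves (2). The second gives $P(w)=0$.

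Finally, every nonzero solution of (2) has $K=0$, hence $S=J\ge d$. So ground states and minimizers coincide. ∎

### 2.2. The tangent-line inequality

**Lemma 2.** *If $v\in X_\omega$ satisfies $S(v)<d$, $K(v)<0$ and $D(v)\le0$, then*

$$P(v)\le-\beta\,(d-S(v)).$$

*Proof.* Write $S(v^\lambda)=h(\lambda^\beta)$, where

$$h(s)=\frac A2s^{2/\beta}+\frac W2+\frac B{p+1}s^{\alpha/\beta}-\frac C{q+1}s.$$

Then $h'(1)=P(v)/\beta$ and

$$\beta^2s^2h''(s)=(2-\beta)As^{2/\beta}-a(\beta-\alpha)Bs^{\alpha/\beta}.$$

If $\beta\ge2$, the right side is nonpositive. If $\beta<2$, then $\alpha<2$, so for $s\le1$ it is at most $s^{\alpha/\beta}D(v)\le0$. Thus $h$ is concave on $(0,1]$.

For small $\lambda$ we have $K(v^\lambda)\ge\lambda^\alpha B-\lambda^\beta C>0$. Since $K(v)<0$, there is $\lambda\in(0,1)$ with $K(v^\lambda)=0$. By (7) and concavity,

$$d\le h(\lambda^\beta)\le S(v)-(1-\lambda^\beta)\frac{P(v)}\beta.$$

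As $d-S(v)>0$ and $0<1-\lambda^\beta<1$, the claim follows. ∎

**Proposition 3.** *Arbitrarily close to $\phi$ in $Y$ there are data $u_0\in H^1$ whose solution either blows up in finite time or satisfies $D(u(t))>0$ for some $t\ge0$.*

*Proof.* For $\mu>1$ we have $K(\mu\phi)<\mu^{q+1}K(\phi)=0$. Integrating in $\mu$ gives $S(\mu\phi)<S(\phi)=d$.

Let $\chi\in C_c^\infty$ equal $1$ near the origin, and put $\chi_R=\chi(\cdot/R)$. Then $\chi_R\phi\to\phi$ in $Y$ as $R\to\infty$. This follows from dominated convergence and the Hölder bound $\|\phi\nabla\chi_R\|_2\le cR^{a-1}\|\phi\|_{p+1}$. Taking $\mu$ near $1$ and then $R$ large, we obtain compactly supported data $u_0=\mu\chi_R\phi\in H^1$, as close to $\phi$ as we wish, with

$$S(u_0)<d,\qquad K(u_0)<0.$$

By the conservation laws and (7), $K(u(t))$ never vanishes, so it stays negative. Suppose that $u$ exists and satisfies $D(u(t))\le0$ for all $t\ge0$. Then (4) and Lemma 2 give

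$$\frac{d^2}{dt^2}\|xu(t)\|_2^2\le-8\beta\,(d-S(u_0))<0\qquad\text{for all }t\ge0.$$

This is impossible for a nonnegative function. ∎

**Proof of Theorem A(i).** Here $\beta\ge2$, so $D\le0$ everywhere. The solutions in Proposition 3 must therefore blow up. ∎

### 2.3. Small frequencies

**Lemma 4.** *Every nonnegative solution $\phi\in X_\omega$ of (2) satisfies $W\le\omega^{1/q}C$.*

*Proof.* We may assume $\omega>0$. Test (2) with $\xi_k=\min(k\phi,1)\in H^1$. We have $\nabla\phi\cdot\nabla\xi_k\ge0$, and $s^q-s^p\le s^{q+1}$ for all $s\ge0$. Hence

$$\omega\int\phi\,\xi_k\le\int(\phi^q-\phi^p)\,\xi_k\le C.$$

Letting $k\to\infty$ gives $\omega\|\phi\|_1\le C$. By Hölder's inequality,

$$W\le\omega\,\|\phi\|_1^{1-1/q}\,C^{1/q}\le\omega^{1/q}C.\qquad∎$$

**Proof of Theorem A(ii).** Evaluate $A,W,B,C$ at $\phi$. The identities $P-bK=0$ and $P-aK=0$ from Lemma 1 read

$$(b-a)B=(1-b)A-bW,\qquad (b-a)C=(1-a)A-aW.\tag{8}$$

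By (5), $\omega_0^{1/q}=\kappa(b-a)$. Lemma 4 and the second identity in (8) give

$$W\le\kappa(b-a)C<\kappa A.$$

Next, $a(\beta-\alpha)=\frac\alpha2(q+1)(b-a)$ and $q+1=2+2\beta/N$. So the first identity in (8) gives

$$D(\phi)=(2-\beta)A-\frac\alpha2\left[\Big(2+\frac{2\beta}N-\beta\Big)A-\beta W\right]=\frac{\alpha\beta}2\,(W-\kappa A)<0.$$

The functional $D$ is continuous on $H^1$ and invariant under translations and phase rotations. Hence $D<0$ on the $\varepsilon$-neighbourhood of the orbit of $\phi$, for some $\varepsilon>0$. Since $p<1+4/N$, we have $Y=H^1$. The solutions in Proposition 3 start arbitrarily close to $\phi$ and do not remain in this neighbourhood for all time. Thus $e^{i\omega t}\phi$ is unstable. ∎

For example, $(N,p,q)=(2,2,5/2)$ gives $\omega_0=(4/63)^{5/2}>10^{-3}$. We do not claim that $\omega_0$ is optimal.

## 3. Square integrability at zero frequency

It remains to show that $\phi\in L^2$ when $\omega=0$ and (3) holds. In [4] this is deduced from Véron's sharp asymptotics [18]. Elementary upper bounds suffice; the last one below is obtained as in [4, Proposition 3.5].

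Since $\phi\in L^{p+1}$, only large $r=|x|$ matters. The radial profile is a $C^2$ solution of the radial form of (2) on $(0,\infty)$, with $\phi'\le0$ and $\phi(r)\to0$. We may assume $\phi>0$, since otherwise it has compact support. For large $r$,

$$(r^{N-1}\phi')'=r^{N-1}(\phi^p-\phi^q)\ge\tfrac12r^{N-1}\phi^p.\tag{9}$$

So the nonpositive function $r^{N-1}\phi'$ is eventually increasing, and hence bounded at infinity.

- If $N\ge5$, this bound gives $\phi=O(r^{2-N})$, so $\phi\in L^2$.
- If $p=2$, integrating (9) gives $\int^\infty r^{N-1}\phi^2\,dr<\infty$.
- If $p<1+4/N$, note that (9) implies $\phi''\ge\frac12\phi^p$. So $(\phi')^2-\phi^{p+1}/(p+1)$ is eventually nonincreasing. Its limit is nonnegative, so it is itself nonnegative for large $r$. This gives $(\phi^{-(p-1)/2})'\ge c>0$. Hence $\phi=O(r^{-2/(p-1)})$, and $\phi\in L^2$.

The proof of Theorem A is complete.

## 4. The zero-frequency limit

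This section is not used above. Subscripts on $S,K,J,d$ now indicate the frequency.

**Theorem B.** *Let $\omega_n\downarrow0$, and let $\phi_n$ be a radial ground state of frequency $\omega_n>0$. A subsequence converges in $X_0$ to a radial ground state $\psi$ of frequency $0$. If (3) holds, the convergence is in $H^1$.*

The radial ground state $\phi_0$ of frequency $0$ is unique: see [17] for $N\ge3$ and [16] for $N=2$, and use the first integral for $N=1$. So $\psi=\phi_0$ and the whole family converges, which is [4, Theorem 1.6]. This identification is our only use of uniqueness.

*Proof.* We have $K_0(\phi_n)\le0$ and $J_0(\phi_n)\le d_{\omega_n}$. The data constructed in Proposition 3 at frequency $0$ provide $v\in H^1$ with $K_0(v)<0$ and $J_0(v)$ arbitrarily close to $d_0$. For large $n$ we have $K_{\omega_n}(v)<0$, so

$$d_{\omega_n}\le J_{\omega_n}(v)\to J_0(v).$$

Hence $(\phi_n)$ is a minimizing sequence for (6) at frequency $0$. By the proof of Lemma 1, a subsequence converges weakly in $X_0$ to a radial ground state $\psi$. Since $J_0(\phi_n)\to J_0(\psi)$, lower semicontinuity forces $A(\phi_n)\to A(\psi)$ and $B(\phi_n)\to B(\psi)$. By uniform convexity of $L^2$ and $L^{p+1}$, the convergence in $X_0$ is strong.

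Now assume (3), so that $\psi\in L^2$. At any frequency and for any $v\neq0$, the function $\mu^{-q-1}K(\mu v)$ decreases strictly from $+\infty$ to $-C(v)$. Thus $S(\mu v)$ is maximal at the unique $\mu>0$ with $K(\mu v)=0$.

Choose $s_n,t_n>0$ with $K_{\omega_n}(s_n\psi)=0$ and $K_0(t_n\phi_n)=0$. For fixed $\mu$, both $K_{\omega_n}(\mu\psi)$ and $K_0(\mu\phi_n)$ tend to $K_0(\mu\psi)$, which changes sign at $\mu=1$. Hence $s_n,t_n\to1$. By (7) and the maximality just noted,

$$d_0+\frac{\omega_n}2t_n^2\|\phi_n\|_2^2\le S_{\omega_n}(t_n\phi_n)\le d_{\omega_n}\le S_{\omega_n}(s_n\psi)\le d_0+\frac{\omega_n}2s_n^2\|\psi\|_2^2.$$

Therefore $\limsup\|\phi_n\|_2\le\|\psi\|_2$. Since $\phi_n\to\psi$ in $L^{p+1}$, the sequence converges to $\psi$ weakly in $L^2$. The norm bound makes this convergence strong. ∎
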